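# A Liouville theorem and the energy equality for steady barotropic flows, for every γ > 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Feireisl and Yang proved that a steady viscous barotropic flow under a potential force is at rest if its density lies in $L^1\cap L^\infty$. We remove the upper bound on the density, for every adiabatic exponent $\gamma>1$, in every domain that supports Hardy's inequality. Without a force we also remove the finite mass: it suffices that the density vanish at infinity in measure, at no prescribed rate. The proof gives the energy equality for weak solutions, with no assumption of renormalization, of an energy inequality, or of a square integrable pressure.

## 1. Introduction

In a domain $\Omega\subset\mathbb R^3$ consider

$$\operatorname{div}(\rho u)=0,\qquad \operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\operatorname{div}\mathbb S+\rho f,\qquad u|_{\partial\Omega}=0. \tag{1}$$

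Here $\mathbb S=\mu(\nabla u+\nabla^tu-\frac23\operatorname{div}u\,\mathbb I)+\nu\operatorname{div}u\,\mathbb I$ with $\mu>0$ and $\nu\ge0$. The pressure satisfies $p\in C[0,\infty)$ and $p(0)=0$. We write $D_0^{1,r}(\Omega)$ for the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_r$.

Following [CFY], a *weak solution* is a pair $\rho\ge0$, $u\in D^{1,2}_0(\Omega)$ such that:

- $\rho u\in L^1_{\rm loc}(\overline\Omega)$, and $\int_\Omega\rho u\cdot\nabla\phi=0$ for all $\phi\in C_c^\infty(\mathbb R^3)$;
- $\rho,\ \rho|u|^2,\ p(\rho),\ \rho f\in L^1_{\rm loc}(\Omega)$, and the momentum equation holds in $\mathcal D'(\Omega)$.

### Previous results

The main theorem of Cho, Feireisl and Yang [CFY, Theorem 1] concerns $f=\nabla G$, where $G\in W^{1,\infty}(\Omega)$ or $G\in D_0^{1,r}(\Omega)$ with $6/5\le r<\infty$. It gives $u=0$ if $p\geq 0$, $p(\rho)\lesssim\sqrt\rho$ near zero, and
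$$\rho\in L^1\cap L^\infty(\Omega).$$
They treat unbounded densities only for $\Omega=\mathbb R^3$ and $p=\rho^\gamma$ with $\gamma\ge3$. There they assume $\rho\in L^\gamma$, together with $\rho\in L^6$ or $\rho|u|^2\in L^1$ when $\gamma\ge6$ (their Theorems 5–7). Alternatively, they assume a growth bound on $\rho$ and an extra condition on $u$ (their Theorem 4).

A second line of work concerns smooth unforced flows in $\mathbb R^3$ with bounded density. It requires additional decay or oscillation of the velocity. Chae [Ch] assumes $u\in L^{3/2}$, Li and Yu [LY] assume $u\in L^{9/2}$, and Li and Niu [LN] use Lorentz spaces. Jiu, Tan and Yan [JTY] dispense with the finite Dirichlet integral. They assume $u\in L^r$ with $3\le r\le9/2$, or weaker decay together with a Besov, $BMO^{-1}$ or Morrey condition on $\rho u$.

In bounded $C^2$ domains, weak solutions exist for every $\gamma>1$ [PW]. The usual proof of the energy equality tests (1) with $u$. This needs $p(\rho)$ and $\rho|u|^2$ in $L^2$, which the standard estimates [Li, NS] provide for $\gamma\ge3$. I know of no earlier proof of the energy equality for general weak solutions with $\gamma<3$.

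### New results

We say that $\rho$ *vanishes at infinity* if $|\{\rho>\varepsilon\}|<\infty$ for every $\varepsilon>0$. This holds if $|\Omega|<\infty$, if $\rho\in L^r$ for some $r<\infty$, or if $\rho(x)\to0$ as $|x|\to\infty$.

We call $p_0\in C[0,\infty)\cap C^1(0,\infty)$ *polytropic* if, for some $1<\gamma\le\bar\gamma<\infty$,
$$0<\gamma p_0(\rho)\le\rho p_0'(\rho)\le\bar\gamma p_0(\rho)\qquad(\rho>0).$$
Examples are $a\rho^\gamma$ with $a>0$, $\gamma>1$, and finite sums of such laws. We work under either of two hypotheses.

**(H1)** $p=p_0+q$, where $p_0$ is polytropic and $q(\rho)\in L^2(\Omega)$, for instance $q=0$. Moreover $u/\operatorname{dist}(\cdot,\partial\Omega)\in L^2(\Omega)$.

**(H2)** $p(\rho)\in L^2(\Omega)$ and $\rho\,1_{\{\rho>1\}}\in L^3(\Omega)$.

The main case is (H1). Its condition on $u$ is void in $\mathbb R^3$, and it is automatic whenever $\Omega$ supports Hardy's inequality. That inequality holds if $|B(x,r)\setminus\Omega|\ge cr^3$ for all $x\in\partial\Omega$ and $r>0$ [An, Le], which covers bounded Lipschitz domains, half-spaces, slabs and circular pipes. By a cutoff and the classical Hardy inequality, it also holds in exterior Lipschitz domains. The much easier case (H2) is included to cover arbitrary domains.

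**Theorem 1 (Liouville theorem).** *Let $(\rho,u)$ be a weak solution with $f=\nabla G$. Assume (H1) or (H2), and that $\rho$ vanishes at infinity. Then $u=0$ in each of the following cases:*

*(a) $\rho\in L^1(\Omega)$ and $G\in W^{1,\infty}(\Omega)$;*

*(b) $\rho,\rho u\in L^1(\Omega)$ and $G$ is Lipschitz on $\mathbb R^3$;*

*(c) $G\in D_0^{1,r}(\Omega)$ and $\rho\in L^{\tilde r}(\Omega)$, where $6/5\le r<\infty$ and $1/r+1/\tilde r=5/6$;*

*(d) $G$ is locally Lipschitz on $\mathbb R^3$, $G\to0$ at infinity, and $\rho\nabla G\in L^{6/5}(\Omega)$. This includes $G=0$.*

**Theorem 2 (energy equality).** *Let $(\rho,u)$ be a weak solution. Assume (H1) or (H2), and that $\rho$ vanishes at infinity. Suppose that either (i) $\rho f\in L^{6/5}(\Omega)$, or (ii) $f\in L^\infty(\Omega)$ and $\rho,\ \rho f\cdot u\in L^1(\Omega)$. Then*
$$\int_\Omega\mathbb S:\nabla u=\int_\Omega\rho f\cdot u.$$
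*In particular, this holds for every weak solution of finite mass in a bounded Lipschitz domain, if $f$ is bounded and $p=a\rho^\gamma$ with $\gamma>1$.*

**Theorem 3 (whole space).** *Let $\Omega=\mathbb R^3$, $f=0$, and let $p$ be polytropic. For every weak solution, either $\rho=0$ and $u=0$, or there is a constant $\rho_\infty>0$ such that $|\rho-\rho_\infty|$ vanishes at infinity. In particular, $\rho=0$ and $u=0$ whenever*
$$\liminf_{R\to\infty}R^{-3}\int_{B_R}\rho=0.$$

These results compare with [CFY] as follows.

- The hypotheses of [CFY, Theorem 1] imply (H2) and one of (a), (c). So Theorem 1 contains that theorem in every domain.
- In Hardy domains, (a) needs finite mass only. The pressure may be any continuous function that is $O(\sqrt\rho)$ near zero and agrees with a polytropic law for large $\rho$.
- Case (c) contains [CFY, Theorems 5–7]. For $G=0$, Theorem 3 replaces the density hypotheses of [CFY, Theorems 4–7] by a weaker one, drops the extra conditions on $u$, and extends the range $\gamma\ge3$ to $\gamma>1$.

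We do not treat isothermal pressure or infinite Dirichlet integrals. Nor do we treat $\rho_\infty>0$, which is the compressible analogue of Leray's Liouville problem.

### Method

Let $h$ be the enthalpy. The Bernoulli function $b=\frac12|u|^2+h(\rho)$ is nonnegative and dominates $\frac12|u|^2$. One would like to test (1) with $\psi(b)u$, but $b$ has no derivatives. The main new step, Proposition 5, shows that after the pressure is changed by an $L^2$ function, $\sqrt b$ becomes an $H^1$ function. The error caused by this change is integrable.

Several ingredients are borrowed. The weighted test function in Lemma 4 goes back to Plotnikov–Sokołowski and Frehse–Goj–Steinhauer, and it was combined with potential theory in [BN]. Section 3 uses the effective viscous flux [Li], McShane's extension formula, and a pointwise inequality of Hajłasz type [Ha]. Cutting off along levels of the head pressure is familiar from the incompressible theory, and cutting off along levels of $|u|$ appears in [LY].

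## 2. An estimate on one ball

In Sections 2–5, $p$ is polytropic and we study

$$\operatorname{div}(\rho u)=0,\qquad\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\operatorname{div}\Sigma+\rho f\quad\text{in }\mathcal D'(\Omega). \tag{2}$$

Here $\rho\ge0$, $u\in D_0^{1,2}(\Omega)$, and $\rho,\rho|u|^2,p(\rho)\in L^1_{\rm loc}(\Omega)$. The matrix field $\Sigma\in L^2(\Omega)$ is arbitrary, and $|f|\le L$ for a constant $L\ge0$. For a point $x$ we abbreviate $p(\rho(x))$ to $p(x)$.

Decreasing $\gamma$, we assume $1<\gamma<2$, and we put
$$s=\frac{6\gamma}{5\gamma-2}\in(3/2,2).$$
In Sections 2 and 3, the constant $C$ depends only on $\gamma$.

Since $p(\rho)/\rho^\gamma$ is nondecreasing,
$$(\rho/\sigma)^\gamma\le1+p(\rho)/p(\sigma)\qquad(\sigma>0). \tag{3}$$
For the same reason, the enthalpy $h(\rho)=\int_0^\rho p'(t)\,dt/t=p(\rho)/\rho+\int_0^\rho p(t)\,dt/t^2$ satisfies
$$p(\rho)\le\rho h(\rho)\le Cp(\rho). \tag{4}$$
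Let $\Phi=h\circ p^{-1}$. As $\Phi'(p(\rho))=1/\rho$, this is a concave increasing bijection of $[0,\infty)$. Hence
$$|\Phi(\alpha)-\Phi(\alpha')|\le\frac{\Phi(\alpha)}{\alpha}|\alpha-\alpha'|\qquad(\alpha>0,\ \alpha'\ge0). \tag{5}$$

For a constant vector $c$ and $\phi\in C_c^\infty(\Omega;\mathbb R^3)$, the two equations in (2) give
$$\int p\operatorname{div}\phi=\int\Sigma:\nabla\phi-\int\rho f\cdot\phi-\int\rho\,(u-c)\cdot(u\cdot\nabla)\phi. \tag{6}$$

Let $\mathcal M$ be the uncentred maximal operator. The operator $\mathcal M_sF=(\mathcal M|F|^s)^{1/s}$ is bounded on $L^2$. Put $IF=|x|^{-2}*F$. We use Adams' trace inequality [AH, Theorem 7.2.2]: if a measure $\mathfrak m$ satisfies $\mathfrak m(B(y,\lambda))\le K\lambda^{6/s-2}$ for all balls, then
$$\int|IF|^2\,d\mathfrak m\le CK\|F\|_s^2. \tag{7}$$
Note that $6/s-2=3-2/\gamma$.

Fix a radial mollifier $0\le\eta\in C_c^\infty(B_1)$, and let $\eta_r=r^{-3}\eta(\cdot/r)$. For $\overline{B(z,2r)}\subset\Omega$, let $\bar u$ be the mean of $u$ over $B(z,2r)$, and let $[F]^s$ be the mean of $|F|^s$ over the same ball. Define
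$$P=(\eta_r*p)(z),\qquad\omega=r[\nabla u],\qquad A=(|\bar u|+\omega)\omega+Lr,$$
$$N=r^{-3}\int_{B(z,r)}\rho\,\big(|u||u-\bar u|+Lr\big).$$

**Lemma 4.** *If $\sigma>0$ and $\max\{P,[\Sigma],\sigma A\}\le p(\sigma)$, then $N\le C\sigma A$.*

*Proof.* Rescale so that $z=0$ and $r=1$. Divide $\rho$ by $\sigma$, divide $p$ and $\Sigma$ by $p(\sigma)$, and divide $u$ by $(p(\sigma)/\sigma)^{1/2}$. The new $L$ is $Lr\sigma/p(\sigma)$. Now $P,[\Sigma],A\le1$, and $\rho,\rho^\gamma\le1+p$ by (3). We must show that $N\le CA$.

Put $M=|\bar u|$, $v=u-\bar u$ and
$$Y(t)=1+\int_{B_t}\rho(|u||v|+L),$$
so that $Y(2)<\infty$. Fix $1\le t<t'\le2$ and let $\tau=(t'-t)/2$.

*Step 1: the pressure.* Take a radial cutoff $\zeta\in C_c^\infty(B_{t'})$ equal to $1$ on $B_{t+\tau}$. The function $F=\zeta-(\int\zeta)\eta$ is radial and has integral zero. Therefore $\phi(x)=x\int_0^1\lambda^2F(\lambda x)\,d\lambda$ belongs to $C_c^\infty(B_{t'})$, with $\operatorname{div}\phi=F$ and $|\phi|+|\nabla\phi|\le C/\tau$. By (6) with $c=\bar u$,
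$$\int_{B_{t+\tau}}(1+p)\le C\tau^{-1}Y(t'). \tag{8}$$
Let $e=1+p+\rho|u|^2$. Since $|u|^2\le2|u||v|+M^2$, we also have
$$\int_{B_{t+\tau}}e\le C\tau^{-1}(1+M^2)Y(t'). \tag{9}$$

*Step 2: a Morrey bound.* We claim that, with $K=C\tau^{-2}Y(t')\ge1$,
$$\int_{B(y,\lambda)\cap B_t}e\le(1+M^2)K\lambda\qquad(y\in\mathbb R^3,\ \lambda>0). \tag{10}$$
After doubling $\lambda$ we may assume $y\in B_t$, and by (9) we may assume $\lambda\le\tau/2$.

Let $\ell(x)=(|x-y|^2+\lambda^2)^{1/2}$. Then $|\nabla\ell|\le1$ and $0\le\nabla^2\ell\le|x-y|^{-1}\mathbb I$. On $B(y,\lambda)$ we have $\nabla^2\ell\ge(3\lambda)^{-1}\mathbb I$. Test the momentum equation with $\zeta\nabla\ell$, where now $\zeta\in C_c^\infty(B(y,\tau))$ is a cutoff equal to $1$ on $B(y,\tau/2)$. The matrix $p\mathbb I+\rho u\otimes u$ is nonnegative, so
$$\frac1\lambda\int_{B(y,\lambda)}e\le\frac C\tau\int_{B_{t+\tau}}(e+|\Sigma|)+C\int_{B_2}\frac{|\Sigma|}{|x-y|}\,dx.$$
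The last integral is at most $C$ because $s>3/2$. Now (9) gives (10).

*Step 3: the region $|v|\ge M/2$.* Here $|u||v|\le3|v|^2$. By (10) and Hölder's inequality,
$$\int_{B(y,\lambda)\cap B_t}\rho\le C(1+M^2)K^{1/\gamma}\lambda^{3-2/\gamma}.$$
The standard bound $|v|\le CI(1_{B_2}|\nabla u|)$ in $B_2$ and (7) give
$$\int_{B_t}\rho|v|^2\le CK^{1/\gamma}(1+M^2)\omega^2\le CK^{1/\gamma}A.$$
In the last step we used $\omega^2\le A$ and $M^2\omega^2\le A^2\le A$.

*Step 4: the region $|v|<M/2$.* Here $M/2<|u|<3M/2$. Let $\rho_1=\rho\,1_{B_t\cap\{|v|<M/2\}}$. Then $(1+M^2)\rho_1\le4e$, so $\int_{B(y,\lambda)}\rho_1\le4K\lambda$.

Splitting the potential at radius $\lambda$ gives $I\rho_1\le C(\lambda\mathcal M\rho_1+K/\lambda)$. Optimizing in $\lambda$, as in Hedberg's inequality, gives $I\rho_1\le C(K\mathcal M\rho_1)^{1/2}$. By (8), $\|\rho_1\|_\gamma\le CK^{1/\gamma}$. Hence
$$\|I\rho_1\|_{2\gamma}\le CK^{\vartheta},\qquad\vartheta=\tfrac12+\tfrac1{2\gamma}<1.$$
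The exponent conjugate to $s$ is $6\gamma/(\gamma+2)\le2\gamma$. Therefore
$$\int\rho_1|u||v|\le CM\int_{B_2}|\nabla u|\,I\rho_1\le CM\omega K^\vartheta\le CAK^\vartheta.$$

*Step 5: iteration.* By (8), also $L\int_{B_t}\rho\le CAK^{1/\gamma}$. Altogether,
$$Y(t)-1\le CA\,(t'-t)^{-2}\,Y(t')^\vartheta. \tag{11}$$
For $t_i=2-2^{-i}$ this gives $Y(t_i)\le C4^iY(t_{i+1})^\vartheta$. Since $\vartheta<1$ and $Y(2)<\infty$, iteration yields $Y(3/2)\le\prod_{i\ge1}(C4^i)^{\vartheta^{i-1}}\le C$. Now apply (11) with $t=1$ and $t'=3/2$. ∎

## 3. A Sobolev substitute for the Bernoulli function

**Proposition 5.** *Let $Q=B(x_0,R)$ and $Q^*=B(x_0,6R)$, with $\overline{Q^*}\subset\Omega$. There are nonnegative functions $w,V\in H^1(Q)$, $E\in L^2(Q)$ and $\tilde p$ such that*
$$\|E\|_{L^2(Q)}\le C\big(\|\Sigma\|_{L^2(Q^*)}+\|\nabla u\|_{L^2(Q^*)}\big)$$
*and, a.e. in $Q$,*
$$w^2=L+\tfrac12|u|^2+\Phi(\tilde p),\qquad|\tilde p-p|\le E,\qquad|\nabla w|\le E+C\sqrt L. \tag{12}$$
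*Moreover, for each $\Lambda>0$ there is $C_\Lambda$ such that, a.e. on $\{|u|+V\le\Lambda\}$,*
$$\sup_{0<r\le R}\eta_r*(\rho+p+\rho|u|^2)\le C_\Lambda(1+p+E). \tag{13}$$

*Proof.* Let $\pi=\Delta^{-1}\operatorname{div}\operatorname{div}(1_{Q^*}\Sigma)$, so that $\|\pi\|_2\le C\|\Sigma\|_{L^2(Q^*)}$. With a large constant $C_0$, put
$$E_0=C_0\big(\mathcal M\pi+\mathcal M_s(1_{Q^*}\Sigma)\big),\qquad g=\mathcal M_s(1_{Q^*}\nabla u)+\sqrt L.$$
Let $D(x,y)$ be the infimum of the arclength integrals of $g$ over polygonal paths from $x$ to $y$ in $\mathbb R^3$. It is symmetric and satisfies the triangle inequality. Averaging over the two-segment paths with middle vertex in $B(x,|x-y|)$ gives
$$D(x,y)\le C|x-y|\big(\mathcal Mg(x)+\mathcal Mg(y)\big). \tag{14}$$
Let $Z\subset Q$ be the set of Lebesgue points of $p$ and $u$ at which $E_0$ and $\mathcal Mg$ are finite. It has full measure.

*Step 1: a chain of balls.* Fix $x\ne y$ in $Z$, and write $d=|x-y|$ and $D=D(x,y)$. Let $(z(t),r(t))$, $0\le t\le3d$, run at unit speed along the three segments
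$$(x,0)\to(x,d)\to(y,d)\to(y,0).$$
All the balls $B(z(t),2r(t))$ lie in $Q^*$. We regard $P,\bar u,A,N,[\Sigma]$ and $a=[\nabla u]+\sqrt L$ as functions of $t$. The functions $P$ and $\bar u$ extend continuously to $[0,3d]$, with end values $p(x),p(y)$ and $u(x),u(y)$.

The function $g_x(r)=\inf_{|z-x|\le r}g(z)$ is nonincreasing. A path from $x$ to $y$ has length at least $d$, and after length $r$ it is within distance $r$ of $x$. Hence
$$rg_x(r)\le\int_0^dg_x\le D\qquad(0<r\le d),$$
and likewise for $g_y$. By the definition of $\mathcal M_s$, on the three segments we have, respectively, $a\le g_x(r)$, $a\le Cg_x(d)$ and $a\le g_y(r)$. Thus $ra\le CD$ and $\int a\,dt\le CD$.

Since $|\bar u'|\le2a$, it follows that $|\bar u-u(y)|\le CD$. Also $A\le(|\bar u|+\sqrt L+ra)\,ra$. Therefore
$$\sup_tA+\int_0^{3d}\frac Ar\,dt+\big||u(x)|^2-|u(y)|^2\big|\le C_1\mathcal A,\qquad\mathcal A:=(|u(y)|+\sqrt L+D)D. \tag{15}$$

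*Step 2: the variation of $P$.* We have $\partial_r\eta_r=-\operatorname{div}\xi_r$, where $\xi_r(z)=(z/r)\eta_r(z)$. This field is the gradient of a radial function in $C_c^\infty(B_r)$. So for $\phi=\xi_r(\cdot-z)$ we have $\int\Sigma:\nabla\phi=\int\pi\operatorname{div}\phi$. Apply (6), with $c=\bar u$, to this $\phi$ and to the fields $\eta_r(\cdot-z)e_i$. We obtain
$$|\partial_r(P-\eta_r*\pi)|\le CN/r,\qquad|\nabla_zP|\le C(N+[\Sigma])/r.$$
Moreover $|\eta_r*\pi|\le C\mathcal M\pi$. On the first two segments $[\Sigma]\le E_0(x)/C_0$, and on the third $[\Sigma]\le E_0(y)/C_0$. If $C_0$ is large enough, then for $t_0<t_1$,
$$|P(t_1)-P(t_0)|\le E_0(x)+E_0(y)+C\int_{t_0}^{t_1}\frac Nr\,dt. \tag{16}$$
In the same way, for $0<r\le R$,
$$P(x,r)\le p(x)+E_0(x)+C\int_0^rN(x,t)\,\frac{dt}t. \tag{17}$$

*Step 3: a two-point inequality.* We claim that
$$\Phi\big((p(x)-2E_0(x))_+\big)\le\Phi\big(p(y)+2E_0(y)\big)+C\mathcal A. \tag{18}$$
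We may assume $p(x)-2E_0(x)>p(y)+2E_0(y)$. Put $\sigma=\rho(x)>0$. Then $[\Sigma]\le p(\sigma)$ along the chain.

If $C_1\sigma\mathcal A>p(\sigma)$, then $\Phi(p(x))=h(\sigma)\le C\mathcal A$ by (4), and (18) holds.

Otherwise $\sigma A\le p(\sigma)$ along the chain. Let $t_0$ be the last time at which $P(t_0)=p(x)$. Since $P(3d)=p(y)<p(x)$, we have $P<p(\sigma)$ after $t_0$. So Lemma 4 applies on $(t_0,3d)$. By (15) and (16), the numbers $\alpha=p(x)-E_0(x)$ and $\alpha'=p(y)+E_0(y)$ satisfy
$$0<\alpha-\alpha'\le C\sigma\mathcal A.$$
As $p(\sigma)/2\le\alpha\le p(\sigma)$, (4) gives $\Phi(\alpha)/\alpha\le C/\sigma$. By (5), $\Phi(\alpha)-\Phi(\alpha')\le C\mathcal A$, which implies (18).

*Step 4: construction of $w$.* Define
$$w_\pm=\Big(L+\tfrac12|u|^2+\Phi\big((p\pm2E_0)_+\big)\Big)^{1/2}.$$
These functions lie in $L^2(Q)$, because $\Phi$ grows at most linearly. By (15) and (18), $w_-(x)^2\le w_+(y)^2+C(w_+(y)+D)D$. Hence
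$$w_-(x)\le w_+(y)+C_2D(x,y)\qquad(x,y\in Z).$$
For $x\in Z$ set
$$w(x)=\inf_{y\in Z}\big(w_+(y)+C_2D(x,y)\big).$$
Then $w_-\le w\le w_+$ and $|w(x)-w(y)|\le C_2D(x,y)$.

By (14), $w$ is Lipschitz on each set $Z\cap\{\mathcal Mg\le n\}$, so it is measurable. Using straight paths, we get
$$|w(x+z)-w(x)|\le C_2|z|\int_0^1g(x+tz)\,dt\qquad(x,\ x+z\in Z).$$
As $z\to0$, the integral converges to $g$ in $L^2_{\rm loc}$. By difference quotients, $w\in H^1(Q)$ and $|\nabla w|\le Cg$. Thus (12) holds with
$$\tilde p=\Phi^{-1}\big(w^2-L-\tfrac12|u|^2\big),\qquad E=2E_0+C\mathcal M_s(1_{Q^*}\nabla u).$$
The maximal theorem gives the bound on $\|E\|_2$.

*Step 5: proof of (13).* Put $V=I(1_{Q^*}g)$. It lies in $H^1(Q)$ because $\nabla I$ is bounded on $L^2$. In polar coordinates, $\int_0^Rg_x\le CV(x)$.

Let $x\in Z$ satisfy $|u(x)|+V(x)\le\Lambda$. For the balls centred at $x$ with $r\le R$, the estimates of Step 1 give
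$$|\bar u|+A+\int_0^RA\,\frac{dr}r\le K_\Lambda,$$
with $K_\Lambda$ independent of $x$.

Define $\sigma$ by $p(\sigma)=2p(x)+2E_0(x)+K'$. Since $p(\sigma)/\sigma\to\infty$ as $\sigma\to\infty$, we can choose $K'$, independent of $x$, so that $\sigma K_\Lambda/p(\sigma)$ is as small as we wish. As long as $P(x,\cdot)\le p(\sigma)$ on $(0,r]$, Lemma 4 and (17) then give
$$P(x,r)\le p(x)+E_0(x)+C\sigma K_\Lambda\le\tfrac34p(\sigma).$$
By continuity, $P(x,r)\le p(\sigma)$ for all $r\le R$. Lemma 4 then gives $N(x,r)\le Cp(\sigma)$. Now (13) follows from (3) and from $|u|^2\le2|u||u-\bar u|+|\bar u|^2$. ∎

## 4. Local identities

Fix a smooth function $0\le\theta\le1$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Fix also $\psi_n\in C_c^\infty(0,\infty)$ with
$$0\le\psi_n\le1,\qquad\psi_n=1\text{ on }[1/n,n],\qquad|t\psi_n'(t)|\le C.$$
We use repeatedly that the gradient of a Sobolev function vanishes a.e. on each of its level sets.

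Let $0\le\Gamma\in W^{1,\infty}(\Omega)$, and put
$$k=L+\Gamma+\tfrac12|u|^2,\qquad b=k+h(\rho),\qquad\mathcal W=\rho u\cdot\nabla k-\rho p'(\rho)\operatorname{div}u.$$
Here $\rho p'(\rho)$ is taken to be $0$ at $\rho=0$. Formally, $\mathcal W=\rho u\cdot\nabla b$.

Keep the notation of Proposition 5. Call $\varphi\in H^1\cap L^\infty$ *admissible* if it has compact support in $Q$ and vanishes a.e. on $\{w>\Lambda\}$ for some $\Lambda$. By (12) and (3),
$$u\in L^\infty(\{w\le\Lambda\}),\qquad p,\rho\in L^2(\{w\le\Lambda\}). \tag{19}$$
In particular, $\varphi u$ and $\varphi|u|^2$ are admissible whenever $\varphi$ is.

**Lemma 6.** *Let $\varphi$ be admissible.*

*(a) Each scalar equation in (2) may be tested with $\varphi$.*

*(b) Let $\beta=\beta(\rho,k)\in C^1((0,\infty)\times\mathbb R)$ satisfy $|\beta|+|\rho\beta_\rho|+|\beta_k|\le C(\rho+p(\rho))$. Set these three quantities equal to zero at $\rho=0$. Then*
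$$\int\beta\operatorname{div}(\varphi u)=\int\varphi\,\big(\rho\beta_\rho\operatorname{div}u-\beta_k\,u\cdot\nabla k\big). \tag{20}$$

*(c) We have*
$$\int\Sigma:\nabla(\varphi u)=\int\varphi\,\big(\rho u\cdot(f+\nabla\Gamma)-\mathcal W\big). \tag{21}$$

*Proof.* (a) Let $T$ denote $\rho u$ or a row of $\rho u\otimes u+p\mathbb I$. Suppose first that $\varphi$ also vanishes where $V$ is large. Test with $\eta_r*\varphi$. By (13) and (19), the functions $\eta_r*T$ have a common $L^2$ majorant on $\{\varphi\neq0\}$. Therefore
$$\int T\cdot\nabla(\eta_r*\varphi)=\int(\eta_r*T)\cdot\nabla\varphi\longrightarrow\int T\cdot\nabla\varphi.$$
The terms containing $\Sigma\in L^2$ and $\rho f\in L^1(Q)$ converge as well.

For general $\varphi$, apply this to $\varphi\,\theta(V/n)$. These functions converge to $\varphi$ in $H^1$ and boundedly a.e., and they vanish where $\varphi$ does. By (19) we may pass to the limit.

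(b) Choose an admissible $\zeta\geq0$ that equals $1$ on $\{\varphi\ne0\}$, namely a smooth cutoff times $\theta(w/\Lambda)$. Then $\varrho=\zeta\rho\in L^2$, and (a) gives $\operatorname{div}(\varrho u)=\rho u\cdot\nabla\zeta\in L^1$.

Put $\varrho_r=\eta_r*\varrho$. For $\varrho\in L^2$ and $u\in H^1_{\rm loc}$, the commutator lemma of DiPerna and Lions [DL] states that $\operatorname{div}(\varrho_ru)-\eta_r*\operatorname{div}(\varrho u)\to0$ in $L^1_{\rm loc}$. Since $\varphi\nabla\zeta=0$, it follows that $\varphi\operatorname{div}(\varrho_ru)\to0$ in $L^1$.

Suppose that $\beta$ vanishes for $\rho$ outside a compact subset of $(0,\infty)$. With $\beta$ and its derivatives evaluated at $(\varrho_r,k)$, the chain rule gives
$$\int\beta\operatorname{div}(\varphi u)=\int\varphi\Big(\beta_\rho\big(\varrho_r\operatorname{div}u-\operatorname{div}(\varrho_ru)\big)-\beta_k\,u\cdot\nabla k\Big).$$
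Letting $r\to0$ yields (20), because $\varrho=\rho$ on $\{\varphi\ne0\}$. For general $\beta$, apply this to $\psi_n(\rho)\beta$, and use (19) and dominated convergence.

(c) Testing the continuity equation with $\frac12\varphi|u|^2$ gives
$$\int\rho u\otimes u:\nabla(\varphi u)=-\int\varphi\,\rho u\cdot\nabla\tfrac12|u|^2.$$
Taking $\beta=p(\rho)$ in (20) gives $\int p\operatorname{div}(\varphi u)=\int\varphi\rho p'(\rho)\operatorname{div}u$. Insert both identities in the momentum equation tested with $\varphi u$. ∎

## 5. The global identity

**Proposition 7.** *In the setting of (2), let $u/\operatorname{dist}(\cdot,\partial\Omega)\in L^2(\Omega)$. Assume one of the following:*

*(I) $f=0$, $\Gamma=0$, and $\rho$ vanishes at infinity;*

*(II) $\rho\in L^1(\Omega)$ and $\rho u\cdot(f+\nabla\Gamma)\in L^1(\Omega)$.*

*Then*
$$\int_\Omega\Sigma:\nabla u=\int_\Omega\rho u\cdot(f+\nabla\Gamma).$$
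*Moreover, $\int_\Omega q(\rho)\operatorname{div}u=0$ for every $q\in C[0,\infty)$ with $q(0)=0$ and $q(\rho)\in L^2(\Omega)$.*

*Proof.* Take $L=0$ in case (I) and $L\ge1$ in case (II). Constants may now depend on the data, but not on the indices $j$ and $n$ below. In both cases (4) gives
$$|\mathcal W|\le C\rho b\,(|\nabla u|+L). \tag{22}$$

Let $\delta(x)=\min\{\operatorname{dist}(x,\partial\Omega),1+|x|\}$. By the hypothesis and the classical Hardy inequality, $u/\delta\in L^2(\Omega)$. Since $\delta$ is 1-Lipschitz, there is a locally finite Whitney cover of $\Omega$ by balls $Q_j=B(x_j,\delta(x_j)/12)$ whose dilates $Q_j^*$ have bounded overlap. Take a partition of unity $0\le\phi_j\in C_c^\infty(Q_j)$ with $|\nabla\phi_j|\le C/\delta$. Let $w_j,\tilde p_j,E_j$ be given by Proposition 5 on $Q_j$. Then
$$\sum_j\int_{Q_j}E_j^2<\infty. \tag{23}$$

*Step 1: the mass flux through level sets is constant.* We show that there is $m\in\mathbb R$ such that
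$$\int_\Omega\psi(b)\mathcal W=-\int_\Omega\rho^2\psi(\rho)\operatorname{div}u=m\int_0^\infty\psi\qquad\text{for all }\psi\in C_c(0,\infty). \tag{24}$$
Both integrands are integrable. Indeed, $\rho$ is bounded wherever they are nonzero. In case (I) they vanish outside a set of finite measure, because $|\{b>\varepsilon\}|<\infty$ for every $\varepsilon>0$. In case (II) we use (22) and $\rho\in L^1$.

Let $\psi,\xi\in C_c(0,\infty)$ have the same integral, and put
$$\beta=\rho\Big(\int_\rho^\infty\xi-\int_{k+h(\rho)}^\infty\psi\Big).$$
Then $|\beta|\le C\rho$, and $\beta(\rho(x),k(x))$ vanishes where $\rho$ is large. It also vanishes where $b$ is small. Thus $\beta\in L^2\cap L^\infty(\Omega)$ in both cases.

Apply (20) with $\varphi=\phi_j\theta(w_j/n)$ and let $n\to\infty$. This gives
$$-\int\beta\,u\cdot\nabla\phi_j=\int\phi_j\big(\psi(b)\mathcal W+\rho^2\xi(\rho)\operatorname{div}u\big).$$
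Sum over $j$. The left sides sum to zero, since $\beta u/\delta\in L^1$ and $\sum_j\nabla\phi_j=0$. Hence
$$\int\psi(b)\mathcal W=-\int\rho^2\xi(\rho)\operatorname{div}u\qquad\text{whenever }\int\psi=\int\xi.$$
By linearity, this proves (24).

*Step 2: cutoffs.* Put $b_j=w_j^2+\Gamma=k+\Phi(\tilde p_j)$ and $\chi_{j,n}=\psi_n(b_j)$. The function $\phi_j\chi_{j,n}$ is admissible in $Q_j$. By (4), (5) and (12),
$$\rho|b_j-b|\le CE_j,\qquad|u||\nabla b_j|\le Cb_j(E_j+L).$$
For $b>0$ we have $|\psi_n(b_j)-\psi_n(b)|\le C|b_j-b|/b$. This follows from the mean value theorem if $|b_j-b|\le b/2$, and it is trivial otherwise. Together with (22), these bounds give
$$|u||\nabla\chi_{j,n}|\le C(E_j+L),\qquad|(\chi_{j,n}-\psi_n(b))\mathcal W|\le CE_j(|\nabla u|+L). \tag{25}$$

Let $X_j=\{x\in Q_j:|u|+\rho+E_j>1\}$. By (23), bounded overlap and Chebyshev's inequality, $\sum_j|X_j|<\infty$. In case (II), both $b$ and $b_j$ lie in a fixed interval $[1,n_0]$ on $Q_j\setminus X_j$. For $n>n_0$ the left sides in (25) therefore vanish there. So in both cases, for large $n$, we may replace $L$ by $L1_{X_j}$ in (25).

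*Step 3: the limit.* By (21),
$$\begin{aligned}\int\Sigma:\nabla(\phi_j\chi_{j,n}u)={}&\int\phi_j\chi_{j,n}\,\rho u\cdot(f+\nabla\Gamma)-\int\phi_j\psi_n(b)\mathcal W\\&-\int\phi_j\big(\chi_{j,n}-\psi_n(b)\big)\mathcal W.\end{aligned}\tag{26}$$
Put
$$F_j=\big(|\Sigma|+|\nabla u|+|u|/\delta+E_j+1_{X_j}\big)1_{Q_j}.$$
Then $\sum_j\int F_j^2<\infty$. By Step 2, the first and last integrands in (26) are bounded by $CF_j^2$.

At a.e. point where $u\ne0$, both $b$ and $b_j$ are positive and finite. There $\chi_{j,n}=\psi_n(b)=1$ and $\nabla\chi_{j,n}=0$ for all large $n$. At a.e. point where $u=0$, all integrands in (26) vanish.

Sum (26) over $j$, and use dominated convergence on $\mathbb N\times\Omega$ together with (24). As $n\to\infty$,
$$\int_\Omega\Sigma:\nabla u=\int_\Omega\rho u\cdot(f+\nabla\Gamma)-m\int_0^\infty\psi_n+o(1).$$
Since $\int\psi_n\to\infty$, we must have $m=0$. This proves the first assertion.

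Finally, (24) with $\psi(t)=\psi_n(t)q(t)/t^2$ gives $\int\psi_n(\rho)q(\rho)\operatorname{div}u=0$. Let $n\to\infty$ to obtain the second assertion. ∎

## 6. Proofs of the theorems

If $\rho f\in L^{6/5}(\Omega)$, extend it by zero and put $\Sigma_1=\nabla\Delta^{-1}(\rho f)\in L^2$. Then
$$\operatorname{div}\Sigma_1=\rho f,\qquad\int\Sigma_1:\nabla u=-\int\rho f\cdot u. \tag{27}$$

### Proof of Theorem 2 under (H1)

Apply Proposition 7 with the pressure law $p_0$. In case (i), use (I) with $\Sigma=\mathbb S-q(\rho)\mathbb I+\Sigma_1$ and no remaining force, and then use (27). In case (ii), use (II) with $\Sigma=\mathbb S-q(\rho)\mathbb I$ and $\Gamma=0$. In both cases the term $\int q(\rho)\operatorname{div}u$ vanishes by the same proposition.

In a bounded domain, $\rho u\in L^1(\Omega)$ by the definition of a weak solution. So the last statement of the theorem is a case of (ii). ∎

### Proof of Theorem 2 under (H2)

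Here (ii) implies (i), so assume (i). Put $\Sigma=\mathbb S-p(\rho)\mathbb I+\Sigma_1\in L^2$. We have $\rho u\in L^2+L^6$ and $\rho(u\cdot\nabla)u\in L^1+L^{3/2}$. Testing the continuity equation with $u\cdot\phi$, we can rewrite the momentum equation as
$$\int\Sigma:\nabla\phi=-\int\rho\,(u\cdot\nabla)u\cdot\phi\qquad(\phi\in C_c^\infty(\Omega;\mathbb R^3)). \tag{28}$$

Let $\Theta$ be smooth on $\mathbb R^3$, zero near the origin and constant near infinity. Take $u_i\in C_c^\infty(\Omega)$ with $u_i\to u$ in $D_0^{1,2}$ and a.e. The functions $\Theta(u_i)\in C_c^\infty(\Omega)$ vanish outside sets of uniformly bounded measure. They converge to $\Theta(u)$ boundedly a.e., in $L^3$, and in $H^1\cap W^{1,6/5}$. Hence $\Theta(u)$ is a valid test function in (28) and in the continuity equation. In the latter, so is $G\Theta(u)$ for any $G\in W^{1,\infty}(\Omega)$.

Put $k=\frac12|u|^2$. Test (28) with $\psi_n(k)u$, and test the continuity equation with $\int_0^k\psi_n$. We get
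$$\int\Sigma:\nabla(\psi_n(k)u)=-\int\psi_n(k)\,\rho u\cdot\nabla k=0.$$
Since $|\nabla(\psi_n(k)u)|\le C|\nabla u|$, dominated convergence gives $\int\Sigma:\nabla u=0$.

It remains to show that $\int p(\rho)\operatorname{div}u=0$, for which we argue as in [CFY]. Extend $\rho$ and $u$ by zero, so that $\rho\in L^2_{\rm loc}(\mathbb R^3)$. Let $\beta_n(\rho)=\rho\int_0^\rho\psi_n(t)p(t)\,dt/t^2$. The commutator lemma gives
$$\operatorname{div}(\beta_n(\rho)u)=-\psi_n(\rho)p(\rho)\operatorname{div}u\quad\text{in }\mathcal D'(\mathbb R^3).$$
By (H2) and the vanishing of $\rho$ at infinity, $\beta_n(\rho)\in L^2$. Also $u/(1+|x|)\in L^2$. Test with $\theta(|x|/R)$, let $R\to\infty$, and then let $n\to\infty$. This gives $\int p(\rho)\operatorname{div}u=0$, and (27) finishes the proof. ∎

### Proof of Theorem 1

For $u\in D_0^{1,2}(\Omega)$,
$$\int\mathbb S:\nabla u=\int\mu|\nabla u|^2+(\mu/3+\nu)|\operatorname{div}u|^2.$$
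So it suffices to show that this integral vanishes.

In case (a) under (H1), apply Proposition 7(II) with the law $p_0$, with $\Sigma=\mathbb S-q(\rho)\mathbb I$, and with $\Gamma=\|G\|_\infty-G$. Then $f+\nabla\Gamma=0$, and the conclusion follows.

In all other cases Theorem 2 applies, and we only need $\int\rho u\cdot\nabla G=0$.

- *Case (a) under (H2).* Here $\rho\in L^{6/5}\cap L^2$. Test the continuity equation with $G\psi_n(k)$, where $k=\frac12|u|^2$. This gives $\int\psi_n(k)\rho u\cdot\nabla G=-\int G\psi_n'(k)\rho u\cdot\nabla k$. The last integrand is bounded by $C\rho|\nabla u|\in L^1$ and tends to zero a.e.
- *Case (b).* By mollification, compactly supported Lipschitz functions on $\mathbb R^3$ are valid test functions. Use $\theta(|x|/R)G$. Its gradient is uniformly bounded for $R\geq1$ and tends to $\nabla G$ a.e. as $R\to\infty$.
- *Case (c).* We have $\rho u\in L^{r/(r-1)}$. Approximate $G$ in $D_0^{1,r}$ by test functions.
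- *Case (d).* Test with the compactly supported Lipschitz function $\operatorname{sgn}(G)(|G|-\varepsilon)_+$. Let $\varepsilon\to0$, using $\rho u\cdot\nabla G\in L^1$. ∎

### Proof of Theorem 3

Apply Proposition 5 on $Q=B_R$, with $\Sigma=\mathbb S$ and $L=0$. Denote the resulting functions by $w_R$ and $E_R$, and let $c_R\geq0$ be the mean of $w_R$. By the Sobolev–Poincaré inequality,
$$\|w_R-c_R\|_{L^6(B_R)}+\|E_R\|_{L^2(B_R)}\le C$$
uniformly in $R$. So for each $\varepsilon>0$ there is $K_\varepsilon$, independent of $R$, such that
$$|w_R-c_R|+|u|+E_R\le\varepsilon \tag{29}$$
outside a subset of $B_R$ of measure at most $K_\varepsilon$.

Fix a bounded set of measure greater than $K_1$ on which $\rho$ is bounded. Evaluating (12) and (29) on this set shows that $c_R$ stays bounded as $R\to\infty$. Along a subsequence, $c_R\to c$. Put $\rho_\infty=h^{-1}(c^2)$. By (12),
$$\big|p(\rho)-\Phi^{-1}\big(w_R^2-\tfrac12|u|^2\big)\big|\le E_R.$$
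Given $\varepsilon'>0$, choose $\varepsilon$ small. For large $R$ in the subsequence, (29) then implies $|\rho-\rho_\infty|\le\varepsilon'$. Letting $R\to\infty$, we obtain
$$|\{|\rho-\rho_\infty|>\varepsilon'\}|\le K_\varepsilon<\infty.$$

If $\rho_\infty=0$, Theorem 1(d) gives $u=0$. Then $\nabla p(\rho)=0$, so $\rho$ is constant, and hence $\rho=0$. If $\rho_\infty>0$, then $\rho\ge\rho_\infty/2$ outside a set of finite measure, so $\liminf_{R\to\infty} R^{-3}\int_{B_R}\rho>0$. ∎
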